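\documentclass[11pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{propose}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\ker}{\operatorname{Ker}}
\renewcommand{\hat}{\widehat}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ma}{\mathcal{M}_1^{\mathrm{a}}}
\newcommand{\FHS}{\mathrm{FHS}_1}
\newcommand{\Tint}{T_{\oint}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\tor}{\mathrm{tor}}
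\newcommand{\lin}{\mathrm{lin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\df}{:=}
\newcommand{\cf}{\textit{cf.}\ }
\newcommand{\ie}{\textit{i.e.},\ }

\begin{document}

\title{Sharp extensions and twisted cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Barbieri-Viale and Bertapelle on
the sharp de Rham realization of 1-motives with additive factors and torsion.
The comparison with formal Hodge structures is obtained from GAGA and a count
of dimensions. For the duality, we observe that the sharp extensions of a free
1-motive and of its Cartier dual together form the twisted cotangent bundle of
the Poincar\'e torsor. The canonical connection is locally the Liouville form,
so that its curvature is symplectic.
\end{abstract}

\maketitle

\section*{Introduction}
The de Rham realization of a Deligne 1-motive is the Lie algebra of its
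universal $\G_a$-extension. It is isomorphic over $\C$ to the complexified
Hodge realization (\cite{D}, 10.1.8), and it is paired with the realization of
the Cartier dual by the curvature of a connection (\cite{D}, 10.2.7). That this
pairing is perfect was proved by Deligne over $\C$, by Coleman \cite{CO} for
abelian schemes over a base flat over $\Z$, and by Bertapelle \cite{BER} over
any base. Barbieri-Viale and Bertapelle \cite{BB} carried both results over to
1-motives with additive factors, by means of their sharp extension.

\subsection{Results}
Let $M=[F\to G]$ be a 1-motive with additive factors and torsion over a field
$k$ of characteristic zero. Let $M^\sharp=[F\to G^\sharp]$ be its sharp
extension and $T_\sharp(M)=\Lie G^\sharp$. We reprove the two theorems of
\cite{BB}, numbered 4.4.8 and 5.3.5 there.
\begin{itemize}
\item \emph{Comparison} (\ref{comp}). For $k=\C$ there is an isomorphism of
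formal Hodge structures $\Tint(M)^\sharp\cong\Tint(M^\sharp)$, natural in $M$.
\item \emph{Duality} (\ref{dual}). For $M$ free, with Cartier dual
$M^*=[F'\to G']$, the curvature of the canonical connection gives a perfect
pairing $T_\sharp(M)\otimes T_\sharp(M^*)\to k$. It is compatible with the
dualities between $\omega_G$ and $\Lie G$ and between $\omega_{G'}$ and
$\Lie G'$.
\end{itemize}
We take only definitions from \cite{BB}, and neither theorem is assumed for
Deligne 1-motives or for abelian varieties. The classical facts that we use are
stated in the Appendix.

\subsubsection*{ }
Firstly, we write down the points of a Cartier dual, see \eqref{Gw}. This one
formula yields the existence of $M^\sharp$. It also shows that $G^\sharp$
classifies $\natural$-structures, since a splitting over the formal completion
$\hat{G'}$ is a splitting of Lie algebras. The proof of the latter fact in
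\cite{BB}, 5.1.1, follows \cite{BER}, \S 3: it starts from the Mazur--Messing
theorem \cite{MM}, describes $G^\sharp$ as a push-out, and corrects connections
by an auxiliary splitting. None of these steps is needed here. The idea of
obtaining universal extensions by dualizing $[\hat{G'}\to G']$ is due to Laumon
(\cite{LAU}, 5.2.5), and \ref{exist} is the argument of \cite{BB}, 2.2.10, which
we use as a construction. The relation between $\natural$-structures and
extensions of $G'/\hat{G'}$ is also known, see Ribeiro \cite{RI}.

\subsubsection*{ }
Secondly, we prove the comparison directly. In \cite{BB} it is reduced to
Deligne's period isomorphism through an exact sequence of universal extensions
(see also \cite{IY} and \cite{MZ} for this d\'evissage). Deligne's proof rests
on GAGA, and so does ours, but we only apply it to additive characters: a
universal extension has none, so its period map is onto, and the dimensions
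agree. Infinitesimal parts and torsion need no separate treatment in this step.

\subsubsection*{ }
Thirdly, we show that a local section of the Poincar\'e torsor identifies
$G^\sharp\times G'^\sharp$ with the cotangent bundle of $G\times G'$, and the
canonical connection with the Liouville form $\sum p_j\omega_j$. Perfectness and
both compatibilities are read off from $\sum dp_j\wedge\omega_j$. This replaces
the study of the restrictions of the connection to the two vector subgroups in
\cite{BER}, \S 4, on which \cite{BB}, \S 5.3, relies. The symplectic form on the
space of connections of a line bundle, called its twisted cotangent bundle, is
classical (see \cite{BeBe}, \S 2, and \cf \cite{TA} for moduli of flat
connections on a curve). Our contribution is to recognize Deligne's pairing as
an instance of it.

\subsection{Perspectives}
The computation in \ref{dual} does not involve the characteristic. The
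description \ref{points} of $G^\sharp$ does, through the formal logarithm. For
Deligne 1-motives over an arbitrary base one therefore still needs the
representability result of \cite{BER}. We do not discuss the exactness of
$T_\sharp$ or the cohomology of varieties, for which see \cite{BB}, \S\S 3
and~6.

\subsection{Notations}
All groups are commutative and are regarded as fppf sheaves on affine
$k$-schemes, and $S$ denotes such a scheme. A formal group is a product
$F=F^0\times F_\et$, where $F^0$ is a finite power of $\hat\G_a$ and $F_\et$ is
\'etale with $F_\et(\bar k)$ finitely generated. Its torsion subgroup is
$F_\tor$. For a formal or linear group $K$ we set
$K^*=\underline{\Hom}(K,\G_m)$. For an algebraic group $G$ we write
$\iota\colon\hat G\to G$ for the completion at the origin, and $\omega_G$ for
the space of invariant 1-forms or the corresponding vector group. The letter $W$
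always stands for a vector group.

\section{Laumon $1$-motives}

\subsection{Effective $1$-motives}
An \emph{effective} 1-motive is a complex $M=[u\colon F\to G]$ with $F$ formal
and $G$ connected algebraic. It is \emph{free} if $F_\tor=0$. Write $G$ as an
extension of an abelian variety $A$ by $L=T\times V(G)$ as in \ref{A.str}, and
set
\[
G_\times\df G/V(G),\qquad M_\times\df[F\to G_\times],\qquad
M_A\df[\bar u\colon F\to A].
\]
The category $\Ma$ of 1-motives with torsion is obtained by inverting the
quasi-isomorphisms. These are the quotient maps by subcomplexes
$[C\xrightarrow{\sim}C]$ with $C$ finite. Indeed, the kernels of a
quasi-isomorphism in the two degrees are isomorphic, hence both formal and
algebraic, hence finite. The same holds for the cokernels, which are moreover
connected.

An \emph{extension} of $M$ by a linear group $\Lambda$ is an extension $E$ of
$G$ by $\Lambda$ with a lifting $F\to E$ of $u$. The isomorphism classes form
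the group $\Ext(M,\Lambda)$.

\begin{lemma}\label{pull}
Let $N\to N_1$ be a morphism of effective $1$-motives, surjective in both
degrees, with kernel $[B\to C]$. If $B$ is finite and $C$ is finite or a torus,
then the pull-back $\Ext(N_1,W)\to\Ext(N,W)$ is bijective.
\end{lemma}
\begin{proof}
Let $[F\to E]$ be an extension of $N$ by $W$. By \ref{A.str} the group $C$ lifts
uniquely to $E$. The two resulting maps $B\to E$ agree since $\Hom(B,W)=0$.
Passing to $[F/B\to E/C]$ is inverse to the pull-back.
\end{proof}

\subsection{Cartier duality}
Let $M$ be free. Its Cartier dual (\cite{LAU}, 5.2.2) is
$M^*=[u'\colon F'\to G']$, where
\[
F'=L^*,\qquad G'=\underline{\Ext}(M_A,\G_m),\qquad u'(\chi)=\chi_*M .
\]
Here $M$ is viewed as an extension of $M_A$ by $L$, and $\chi_*$ is the
push-out. Let $\cB$ be the Poincar\'e biextension of $(A,A')$. By \ref{A.bw},
\begin{equation}\label{Gprime}
G'(S)=\{(a',t')\mid a'\in A'(S),\ t'\colon F_S\to\cB_{-,a'}
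\text{ a homomorphism lifting }\bar u\}.
\end{equation}
Liftings exist locally by \ref{A.log}, so $G'$ is an extension of $A'$ by $F^*$.

For $a\in A(S)$ let $\cP_a$ be the extension of $G'_S$ by $\G_m$ pulled back
from $\cB_{a,-}$. For $f\in F(S)$, the map $\tau_f(a',t')=t'(f)$ splits
$\cP_{\bar uf}$. Equivalently, it exhibits $\cB_{\bar uf,-}$ as the push-out of
$G'_S$ along the character $f$ of $F^*_S$.

Now let $w\colon K\to G'$ be any homomorphism from a torsion free formal group.
Applying \eqref{Gprime} to the 1-motive $[w\colon K\to G']$, we find that its
Cartier dual is $D(w)=[F\to G_w]$, where
\begin{equation}\label{Gw}
G_w(S)=\{(a,t)\mid a\in A(S),\ t\colon K_S\to\cP_a
\text{ a homomorphism lifting }w\}
\end{equation}
and $f$ is sent to $(\bar uf,\tau_f\circ w)$. It is an extension of $M_A$ by
$K^*$. The next lemma is Laumon's biduality.

\begin{lemma}\label{bidual}
The map $w\mapsto D(w)$ is a bijection $\Hom(K,G')\to\Ext(M_A,K^*)$, natural in
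$K$. Its inverse sends $N$ to $\chi\mapsto\chi_*N$. In particular $M=D(u')$.
\end{lemma}
\begin{proof}
View $\chi\in K(S)$ as a character of $K^*_S$ and write $w(\chi)=(a',t')$. The
evaluation $(a,t)\mapsto t(\chi)$ is a homomorphism $G_{w,S}\to\cB_{-,a'}$ over
$A_S$. It induces $\chi$ on $K^*_S$ and $t'$ on $F_S$. Hence
$\chi_*D(w)=w(\chi)$.

Conversely, let $N=[F\to E]$ be an extension of $M_A$ by $K^*$ and put
$w(\chi)=\chi_*N$. For a point $e$ of $E$ let $\bar e$ be its image in $A$ and
$\chi_*e$ its image in the push-out. Then
$e\mapsto(\bar e,\,\chi\mapsto\chi_*e)$ is a morphism of extensions $N\to D(w)$,
hence an isomorphism.

Finally, for $h\colon K_1\to K$ the map $(a,t)\mapsto(a,t\circ h)$ exhibits
$D(w\circ h)$ as the push-out of $D(w)$ along $h^*$.
\end{proof}

\section{Sharp extensions of $1$-motives}

\subsection{Universal extensions}
Let $N$ be an effective 1-motive with $\Hom(N,\G_a)=0$. An extension
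$N^\natural$ of $N$ by a vector group $\VV$ is \emph{universal} if the push-out
$\Hom(\VV,W)\to\Ext(N,W)$ is bijective for all $W$. In this case
\begin{equation}\label{nochar}
\Hom(N^\natural,\G_a)=0 .
\end{equation}
Indeed, a homomorphism $h$ splits the push-out along $h|_\VV$, so that
$h|_\VV=0$ and $h$ comes from $N$. A morphism between two such 1-motives lifts
to their universal extensions by the universal property, and the lifting is
unique by \eqref{nochar}.

\begin{propose}\label{exist}
For any effective $M$, the $1$-motive $M_\times$ has a universal extension
$M_\times^\natural=[F\to G_\times^\natural]$, and
\[
\dim\VV=\dim A+\rk F_\et+\dim\Lie F^0 .
\]
If $M$ is free, $M_\times^\natural$ is the pull-back of $D(\iota)$ along
$M_\times\to M_A$, where $\iota\colon\hat{G'}\to G'$.
\end{propose}
\begin{proof}
We have $\Hom(M_\times,\G_a)=0$ since $G_\times$ is semi-abelian. Let $M$ be
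free and put $\VV=(\hat{G'})^*$. As $W^*$ is a connected formal group,
\ref{bidual} and \ref{pull} give
\[
\Hom(\VV,W)=\Hom(W^*,\hat{G'})=\Hom(W^*,G')=\Ext(M_A,W)=\Ext(M_\times,W).
\]
By the naturality in \ref{bidual}, the composite is given by pushing out the
pull-back of $D(\iota)$. Moreover $\dim\VV=\dim G'=\dim A+\dim F^*$, which is
the stated number by \ref{A.cart}.

In general, apply \ref{pull} to $M_\times\to[F/F_\tor\to G_\times/u(F_\tor)]$.
The target is free, its algebraic group is semi-abelian, and the three terms of
the formula are unchanged.
\end{proof}

\subsection{The sharp extension}
Following \cite{BB}, \S 3, set
\[
M^\sharp=[F\to G^\sharp]\df M\times_{M_\times}M_\times^\natural,\qquad
T_\sharp(M)\df\Lie G^\sharp,
\]
and let $\rho\colon G^\sharp\to G$ be the projection. This is functorial in $M$.
If $M_1\to M_2$ is a quasi-isomorphism, so is $M_{1\times}\to M_{2\times}$,
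because a finite subgroup of $G_1$ meets $V(G_1)$ trivially. Then
$M_1^\sharp=M_1\times_{M_2}M_2^\sharp$ by \ref{pull}, and
$M_1^\sharp\to M_2^\sharp$ is a quasi-isomorphism. Thus $(\ )^\sharp$ is a
functor on $\Ma$.

For $M$ free, \ref{bidual}, \ref{exist} and \eqref{Gw} give
\begin{equation}\label{fibre}
M^\sharp=D(u')\times_{M_A}D(\iota)=[F'\times\hat{G'}\to G']^* ,
\end{equation}
since a lifting of $(u',\iota)$ is a pair of liftings. So the two definitions of
$M^\sharp$ given in \cite{BB} agree.

\subsection{$\natural$-structures}
A connection on a $\G_m$-torsor $E$ over a smooth $S$-scheme is a
$\G_m$-invariant 1-form $\eta$ on $E$, relative to $S$, which restricts to
$dz/z$ on the fibres. Its curvature is $d(\sigma^*\eta)$ for any local section
$\sigma$. When $E$ is an extension of groups, $\eta$ is a
\emph{$\natural$-structure} if the group law $m$ is horizontal, \ie if
$m^*\eta=\mathrm{pr}_1^*\eta+\mathrm{pr}_2^*\eta$. This equation says that
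$\eta$ is translation invariant (\cf \cite{BER}, \S 3.1). Invariant forms on a
commutative group are closed, and they correspond to linear forms on the Lie
algebra. Hence $\natural$-structures are flat, and they correspond to the linear
retractions of $\Lie E$ onto $\Lie\G_{m,S}=\cO_S$.

Let $M$ be free. For $g\in G(S)$ with image $a\in A(S)$ write $\cP_g=\cP_a$.
Identify $\ker\rho=(\hat{G'})^*$ with $\omega_{G'}$ by
$\chi\mapsto-d\chi/\chi$, which is bijective by \ref{A.log}, and let
$i\colon\omega_{G'}\to G^\sharp$ be the inclusion.

\begin{propose}\label{points}
The group $G^\sharp(S)$ consists of the pairs $(g,\eta)$, where $g\in G(S)$ and
$\eta$ is a $\natural$-structure on $\cP_g$, added by Baer sum. We have
$\rho(g,\eta)=g$ and $(g,\eta)+i(\xi')=(g,\eta+\xi')$.
\end{propose}
\begin{proof}
By \eqref{fibre} and \eqref{Gw}, a point of $G^\sharp$ is a point $g$ of $G$
with a lifting $t\colon\hat{G'}_S\to\cP_g$ of $\iota$. By \ref{A.log}, to give
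$t$ is to give the section $\Lie t$ of
\[
0\to\cO_S\to\Lie\cP_g\to\Lie G'_S\to0 ,
\]
or else the retraction $\eta$ which vanishes on its image. Sections and
retractions are both added by Baer sum. Multiplying $t$ by a character $\chi$
replaces $\eta$ by $\eta-d\chi/\chi$.
\end{proof}

\begin{remark}
This identification is the pull-back of an isomorphism between two extensions of
$A$ by $\omega_{G'}$, and so is the one used in \cite{BB}, 5.1.1. There is at
most one such isomorphism, as $\Hom(A,\G_a)=0$. The only convention involved is
therefore the sign of $i$, which we have chosen in accordance with \cite{BB},
5.3.3.
\end{remark}

\section{Hodge theory}
Throughout this section the base field is $\C$.

\subsection{Formal Hodge structures}\label{fhs}
We recall the definitions of \cite{FHS} and \cite{BB}, \S 4, in linear form. For
a formal group $H=H^0\times H_\Z$ put
\[
H_\lin\df H_\C\oplus\Lie H^0,\qquad H_\C=H_\Z\otimes\C .
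\]
An object $(H,V)$ of $\FHS$ consists of such an $H$, a graded polarizable mixed
Hodge structure of level $\leq1$ on $H_\Z$, finite dimensional vector spaces
$V^0\subseteq V$, and a linear map $v\colon H_\lin\to V$ which induces an
isomorphism $H_\C/F^0_{Hodge}\cong V/V^0$. Morphisms are the pairs of maps on
$H$ and $V$ which respect these data. They then also respect the last
isomorphism and the subspace $V^1=V^0+v(W_{-2}H_\C)$.

The \emph{sharp envelope} of $(H,V)$ is $(H,V)^\sharp=(H,V^\sharp)$, where
\[
V^\sharp=V\times_{V/V^0}H_\lin,\qquad v^\sharp=(v,\id),\qquad
V^{\sharp0}=\ker(V^\sharp\to V/V^0).
\]

The \emph{Hodge realization} $\Tint\colon\Ma\to\FHS$ sends $M$ to the pair
$(H,V)$ with $V=\Lie G$, $V^0=\Lie V(G)$, $H^0=F^0$ and
\[
H_\Z=\{(f,x)\in F_\et\times\Lie G\mid u(f)=\exp x\}.
\]
The map $v$ is $(f,x)\mapsto x$ on $H_\Z$ and $\Lie u$ on $\Lie F^0$. The
exponential of a vector group is bijective, so that $H$ does not change when $M$
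is replaced by an extension of $M$ by a vector group. In particular $H$ depends
only on $M_\times$. So does the mixed Hodge structure, which is by definition
that of $[F_\et\to G_\times]$ (\cite{D}, 10.1.3, and \cite{BRS}, \S 1). Note
that $H_\Z$ is an extension of $F_\et$ by $\ker(\exp)$.

\subsection{The comparison theorem}

\begin{lemma}\label{onto}
Let $M$ be an effective $1$-motive with $\Hom(M,\G_a)=0$. Then
$v\colon H_\lin\to\Lie G$ is surjective.
\end{lemma}
\begin{proof}
Let $\ell$ be a linear form on $\Lie G$ with $\ell\circ v=0$. It kills
$\ker(\exp)$, so $\ell=h\circ\exp$ for a holomorphic homomorphism
$h\colon G(\C)\to\C$.

We claim that $h$ is algebraic. It is linear on $V(G)$, and it is zero on $T$
because $\Lie T$ is spanned by elements of $\ker(\exp)$. Thus the graph $\Gamma$
of $h|_L$ is algebraic, and $Q=(G\times\G_a)/\Gamma$ is an algebraic group
containing $\G_a$. The holomorphic homomorphism $g\mapsto[g,h(g)]$ from $G$ to
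$Q$ factors through $A$, so it is algebraic by \ref{A.gaga}. Subtracting
$g\mapsto[g,0]$ proves the claim.

Any $f\in F_\et$ lifts to some $(f,x)\in H_\Z$, and $h(u(f))=\ell(x)=0$. On
$F^0$ the map $h\circ u$ vanishes because its differential does. Hence
$h\in\Hom(M,\G_a)=0$ and $\ell=0$.
\end{proof}

\begin{thm}\label{comp}
For $M\in\Ma$ there is an isomorphism $\Tint(M)^\sharp\cong\Tint(M^\sharp)$ in
$\FHS$, natural in $M$. It is the identity on $H$ and it identifies $V^\sharp$
with $T_\sharp(M)$.
\end{thm}
\begin{proof}
The 1-motives $M$, $M^\sharp$ and $M_\times^\natural$ are extensions of
$M_\times$ by vector groups. By \ref{fhs} they have the same $H$, with the same
mixed Hodge structure. Let
\[
\lambda\colon H_\lin\to\Lie G_\times^\natural
\]
be the map $v$ of $M_\times^\natural$. It is onto by \eqref{nochar} and
\ref{onto}. By \ref{A.str} for the source and \ref{exist} for the target, both
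spaces have dimension
\[
\dim T+2\dim A+\rk F_\et+\dim\Lie F^0 .
\]
So $\lambda$ is bijective. It commutes with the maps to $\Lie G_\times=V/V^0$,
whence an isomorphism
\[
\id\times\lambda\colon\ V^\sharp=\Lie G\times_{\Lie G_\times}H_\lin
\xrightarrow{\ \sim\ }
\Lie G\times_{\Lie G_\times}\Lie G_\times^\natural=\Lie G^\sharp .
\]
It carries $v^\sharp=(v,\id)$ to $(v,\lambda)$, which is the map $v$ of
$M^\sharp$. It carries $V^{\sharp0}$ onto the kernel of
$\Lie G^\sharp\to\Lie G_\times$, which is $\Lie V(G^\sharp)$. Thus it is an
isomorphism in $\FHS$. It is natural for morphisms of complexes, since
$M_\times^\natural$ is functorial, and therefore for all morphisms of the
localization $\Ma$.
\end{proof}

\section{Duality on sharp realizations}
Let $k$ again be any field of characteristic zero, and let $M$ be free.

\subsection{The canonical connection}\label{conn}
The torsor $\cP$ underlying the Poincar\'e biextension of $(M,M^*)$ is the
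pull-back of $\cB$ to $X\df G\times G'$. Its restriction to $\{g\}\times G'$ is
$\cP_g$, and we write $\cP_{g'}$ for its restriction to $G\times\{g'\}$. By
\ref{bidual} the dual of $M^*$ is $M$. Thus \ref{points} also describes the
group $G'^\sharp$ of $M^{*\sharp}$, with its maps
$i'\colon\omega_G\to G'^\sharp$ and $\rho'\colon G'^\sharp\to G'$. Put
\[
Y\df G^\sharp\times G'^\sharp,\qquad \pi\df\rho\times\rho'\colon Y\to X,\qquad
\cP^\sharp\df\pi^*\cP .
\]
A point of $Y$ is a quadruple $(g,\eta;g',\eta')$, where $\eta$ and $\eta'$ are
$\natural$-structures on $\cP_g$ and $\cP_{g'}$. The kernel of $\pi$ is
$\omega_{G'}\oplus\omega_G=\omega_X$.

Pulled back by $\rho'$, the universal $\eta$ is a connection on $\cP^\sharp$
relative to $G^\sharp$, \ie along the second factor of $Y$. Likewise the
universal $\eta'$ gives a connection along the first factor. As the tangent
bundle of $Y$ is the direct sum of those of its factors, the two make up a
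connection $\nabla^\sharp$ on $\cP^\sharp$. This is the \emph{canonical
connection} of \cite{BB}, \S 5.2. Let $R$ be its curvature.

\begin{lemma}\label{inv}
The $2$-form $R$ vanishes on both factors of $Y$ and is translation invariant.
\end{lemma}
\begin{proof}
On a slice $\{y\}\times G'^\sharp$ or $G^\sharp\times\{y'\}$ the connection is
the pull-back of a $\natural$-structure, so $R$ vanishes there. The partial
group law of $\cP^\sharp$ in the first variable is horizontal: along $G^\sharp$
because $\eta'$ is a $\natural$-structure, and along $G'^\sharp$ because the
forms $\eta$ are added by Baer sum. Hence translation by $(y,0)$ changes $R$ by
the pull-back of its restriction to $\{y\}\times G'^\sharp$, which is zero. The
same holds for $(0,y')$.
\end{proof}

Thus $R$ amounts to the pairing
\[
\Phi\colon T_\sharp(M)\otimes T_\sharp(M^*)\to k,\qquad
\Phi(x,x')\df R\bigl((x,0),(0,x')\bigr).
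\]

\subsection{The duality theorem}
We keep the same letters for the maps induced on Lie algebras.

\begin{thm}\label{dual}
The pairing $\Phi$ is perfect. For $x\in T_\sharp(M)$, $x'\in T_\sharp(M^*)$,
$\xi\in\omega_G$ and $\xi'\in\omega_{G'}$ we have
\[
\Phi(i\xi',x')=\xi'(\rho'x'),\qquad \Phi(x,i'\xi)=-\xi(\rho x).
\]
\end{thm}
\begin{proof}
Choose a basis $\omega_1,\dots,\omega_n$ of $\omega_X$ and a section $\sigma$ of
$\cP$ over a Zariski neighbourhood $U$ of the origin of $X$. A point
$y=(g,\eta;g',\eta')$ of $\pi^{-1}(U)$, with values in any $S$, defines a
covector of $X$ at $(g,g')$: take $\sigma^*\eta$ along $\{g\}\times G'$ and
$\sigma^*\eta'$ along $G\times\{g'\}$. Write this covector as
$\sum p_j(y)\,\omega_j$. By \ref{points}, translating $y$ by
$\sum c_j\omega_j\in\ker\pi$ adds $c_j$ to $p_j(y)$. Therefore
\[
(\pi,p_1,\dots,p_n)\colon\ \pi^{-1}(U)\longrightarrow U\times\mathbb A^n=T^*U
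\]
is a morphism of $\omega_X$-torsors over $U$, hence an isomorphism.

By its definition, $\nabla^\sharp$ is given in the trivialization $\pi^*\sigma$
by the Liouville form $\sum p_j\,\pi^*\omega_j$. The $\omega_j$ are closed, so
\begin{equation}\label{darboux}
R=\sum_{j=1}^n dp_j\wedge\pi^*\omega_j .
\end{equation}
The $2n$ forms $dp_j$, $\pi^*\omega_j$ are a basis of the cotangent space of $Y$
at the origin. Hence $R$ is non-degenerate on
$\Lie Y=T_\sharp(M)\oplus T_\sharp(M^*)$. Both summands are isotropic by
\ref{inv}, so $\Phi$ is perfect.

Finally, a vector $\zeta=\sum c_j\omega_j\in\Lie(\ker\pi)$ satisfies
$dp_j(\zeta)=c_j$ and $\pi\zeta=0$. Thus \eqref{darboux} gives
$R(\zeta,b)=\zeta(\pi b)$ for all $b\in\Lie Y$. The two formulas are the cases
$\zeta=\xi'$ and $\zeta=\xi$.
\end{proof}

\begin{remark}
The two formulas are the diagram of \cite{BB}, 5.3.5, with its sign made
explicit. In both cases $R$ is the evaluation of a form on a vector when the
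form is written first, and the minus sign comes from the order of the arguments
of $\Phi$. It disappears if $i'$ is replaced by $-i'$.
\end{remark}

\begin{example}
If $A=0$ then $\cP$ is trivial and $Y$ is the cotangent bundle of $X$. For
$M=[\hat\G_a\to0]$ we have $X=\G_a$, with coordinate $q$, and $\nabla^\sharp$ is
given by $p\,dq$. This is the form computed in \cite{BB}, 5.2.1.
\end{example}

\appendix
\section{}
The following classical results are the ones used above. As before, $k$ has
characteristic zero.

\subsection{Algebraic groups}\label{A.str}
A connected algebraic group $G$ is an extension of an abelian variety $A$ by the
product $L$ of a torus $T$ and a vector group $V(G)$. If $C$ is finite or a
torus then $\Hom(C,W)=\Ext(C,W)=0$. See \cite{MI}, Chapters 8 and 16. Over $\C$
the map $\exp\colon\Lie G\to G(\C)$ is a universal covering, and its kernel is
free of rank $\dim T+2\dim A$.

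\subsection{Cartier duals}\label{A.cart}
The functor $K\mapsto K^*$ is an anti-equivalence between torsion free formal
groups and connected linear groups, with $K^{**}=K$ (\cite{SGA3},
VII${}_B$, 2.2). Lattices correspond to tori, and connected formal groups to
vector groups. In particular $\dim K^*=\rk K_\et+\dim\Lie K^0$.

\subsection{The formal logarithm}\label{A.log}
Over a $\mathbb Q$-algebra the logarithm identifies a commutative formal Lie
group with the additive formal group of its Lie algebra (\cite{HZ}, \S 11).
Hence, for a connected formal $k$-group $K$ and a smooth $S$-group $E$,
\[
\Hom_S(K_S,E)=\Hom_S(K_S,\hat E)=\Hom_{\cO_S}(\Lie K\otimes\cO_S,\Lie E).
\]
Consequently, if $K$ is any torsion free formal group and $E\to E_1$ is a smooth
surjection of smooth $S$-groups, a homomorphism $K_S\to E_1$ lifts to $E$ fppf
locally on $S$: lift the images of a basis of $\Lie K^0$ and of a basis of
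$K_\et$.

\subsection{The Barsotti--Weil formula}\label{A.bw}
Let $A'$ be the dual of an abelian variety $A$ and $\cB$ the Poincar\'e
biextension of $(A,A')$ by $\G_m$. The map $a'\mapsto\cB_{-,a'}$ identifies
$A'(S)$ with the group of isomorphism classes of extensions of $A_S$ by
$\G_{m,S}$, and these extensions have no non-trivial automorphisms.
Symmetrically, $a\mapsto\cB_{a,-}$ identifies $A(S)$ with
$\Ext(A'_S,\G_{m,S})$. See \cite{OO}, Chapter III.

\subsection{GAGA}\label{A.gaga}
A holomorphic map from a complex projective variety to a complex algebraic
variety is algebraic (\cite{SE}, Proposition 15).

\end{document}
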